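\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\LARGE\bfseries On the optimal rate of convergence of classifiers based on Transformer encoders}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
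\end{center}

\noindent\textbf{Abstract}\\
We study classification when the a posteriori probability satisfies a hierarchical composition model. The least squares Transformer classifier of Gurevych, Kohler and \c{S}ahin, with a smaller sparsity index, is shown to attain the minimax rate without any logarithmic factor. For the standard encoder, with softmax attention, layer normalization and additive sinusoidal coding of the position, we construct one classifier which is minimax optimal up to a constant simultaneously for all such models and all finite margin exponents. The constant depends neither on the length of the sequence nor on the dimension of the tokens. Gradient descent attains the same rate with exponential over-parametrization. In contrast, every statistical query algorithm with polynomially many queries suffers from the curse of dimensionality in these models.

\section{Introduction}\label{se1}

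The Transformers of Vaswani et al.\ (2017) are applied to long sequences of high-dimensional tokens, for which the classical nonparametric rates are of no use. Deep feedforward networks are known to achieve dimension-free rates for compositions of functions of few variables (cf.\ Bauer and Kohler (2019), Schmidt-Hieber (2020) and Kohler and Langer (2021)). Gurevych, Kohler and \c{S}ahin (2021) proved a result of this kind for a Transformer encoder. They asked whether it persists with the usual coding of the position, and whether there is a corresponding theory for pretraining and gradient descent. In this paper we determine the exact rate and address both questions.

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically distributed in $[-A,A]^{d\cdot l}\times\{0,1\}$, where $A\ge1$ and $n\ge2$. Thus $X$ consists of $l$ tokens of dimension $d$. Write $m(x)=\PROB\{Y=1|X=x\}$. We measure a classifier $\eta_n$ computed from the sample by its excess risk
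\[
\Ex(\eta_n)=\PROB\{\eta_n(X)\ne Y\}-\min_{\eta}\PROB\{\eta(X)\neq Y\}.
\]

\begin{definition}
Let $p=q+s$ with $q\in\N_0$ and $0<s\le1$. The set $\G(p,K,C)$ consists of the $q$ times continuously differentiable $g:\R^K\to\R$ whose partial derivatives of orders $0,\dots,q$ are bounded by $C$, and whose partial derivatives of order $q$ are H\"older continuous with exponent $s$ and constant $C$.
\end{definition}

\begin{definition}
A composition tree $\T$ is a finite rooted tree, with a root that is not a leaf, in which each inner vertex $v$ has children $v_1,\dots,v_{K_v}$ and carries a number $p_v>0$. The hierarchical composition model $\HH(\T,C)$ consists of all functions $m_{\mathrm{root}}$ obtained as follows. For a leaf $v$, $m_v(x)$ is any one of the $d\cdot l$ coordinates of $x$. For an inner vertex,
\[
m_v=g_v(m_{v_1},\dots,m_{v_{K_v}})\quad\mbox{with } g_v\in\G(p_v,K_v,C).
\]
We let $a_v$ be the product of $\min\{p_u,1\}$ over all proper ancestors $u$ of $v$, and set
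\[
\gamma=\max_{v\ \mathrm{inner}}\frac{K_v}{a_v\cdot p_v}.
\]
\end{definition}

For $C\ge1$ and $0\le\alpha<\infty$ let $\Q(\T,C,\alpha)$ be the set of distributions for which $m$ agrees $\PROB_X$-almost everywhere with a function in $\HH(\T,C)$ and the margin condition
\begin{equation}\label{margin}
\PROB\{|2m(X)-1|\le t\}\le C\cdot t^\alpha\qquad(t>0)
\end{equation}
of Tsybakov (2004) holds. For $\alpha=0$ this condition is empty.

A function satisfying the model of Gurevych, Kohler and \c{S}ahin (2021) with order and smoothness constraint $\mathcal P\subset[1,\infty)\times\N$ agrees on $[-A,A]^{d\cdot l}$ with a member of some $\HH(\T,C)$ with $\gamma\le\max_{(p,K)\in\mathcal P}K/p$. To see this, multiply each $g_v$ by a smooth cutoff function. Their theorem gives
\begin{equation}\label{old}
\Ex(\eta_n)\le c\cdot(\log n)^3\cdot\max_{(p,K)\in\mathcal P}n^{-\frac{p}{2p+K}}.
\end{equation}
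We first remove the factor $(\log n)^3$ from (\ref{old}), changing nothing in their estimate except the number of nonzero weights. We then show that the minimax rate on $\Q(\T,C,\alpha)$ is $\min\{1,r_n\}$, where
\begin{equation}\label{rate}
r_n=n^{-\frac{1+\alpha}{2+\alpha+\gamma}}+\left(\frac{\log(d\cdot l)}{n}\right)^{\frac{1+\alpha}{2+\alpha}},
\end{equation}
and that a classifier based on the standard encoder attains it without knowing $\T$, $C$ or $\alpha$. Finally we show that this dimension reduction has a computational price. For instance, if $m(x)=g(f_1(x_1)+\dots+f_l(x_l))$ with univariate Lipschitz functions, the minimax rate is $n^{-1/3}$, whereas the best exponent attainable with polynomially many statistical queries is $1/(2+l)$.

The closest earlier results are the following. For a single inner vertex, the first term of (\ref{rate}) is the rate of Audibert and Tsybakov (2007). Zhang, Shi and Zhou (2025) identified it as the minimax rate in fixed dimension for compositions with a common smoothness and order. They showed that suitably sized ReLU networks trained with the hinge loss attain it with $(\log n)^3/n$ in place of $1/n$. Terms like the second one are familiar from sparse regression (cf.\ Yang and Tokdar (2015)). Nagler (2026) removed the logarithmic factors for ReLU regression estimates on H\"older balls, while the bounds of Nagler and Langer (2026) for compositions still contain one. The rates for Transformers in Lai and Sun (2026) (H\"older regression) and Wang, Tian and Cao (2026) (functional data) are optimal up to logarithmic factors. Shi and Liao (2026) and Kong, Dexheimer and Schmidt-Hieber (2026) use sinusoidal codings, but with frequencies adjusted to $l$ and placed in reserved components. For an exponentially over-parametrized Transformer learned by gradient descent, Kohler and Krzy\.zak (2024) obtained (\ref{old}) with the exponent $\min\{p/(4p+2K),1/6\}$.

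Our upper bounds rest on the fact that each weight costs a factor $\log n$ in the estimation error, but can also store about $\log n$ bits of the target. The use of a dictionary of short blocks for this purpose is due to Yarotsky (2017) in the context of ReLU networks. The use of bounded higher-order differences to reach every smoothness is due to Nagler (2026), and Lemma \ref{le3} below is a variant of the fixed-depth case of his theorem. We give a short proof because we need a form in which only boundedly many numbers pass from one layer to the next.

\subsection{Notation}
We write $\sigma(z)=\max\{z,0\}$ and $T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$. We set $\sgn z=1$ for $z\ge0$ and $\sgn z=-1$ otherwise. Put $Z=2Y-1$ and $Z_i=2Y_i-1$. For functions of $x$, the norm $\|\cdot\|_\infty$ is taken over $[-A,A]^{d\cdot l}$. The $\delta$-covering number of $\F$ in the empirical $L_1$ norm on $n$ points $x_1^n$ is $\mathcal N_1(\delta,\F,x_1^n)$. Throughout,
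\[
\eps_n=n^{-1/(2+\alpha+\gamma)}\quad\mbox{and}\quad L_n=\lceil\eps_n^{-\gamma}/\log n\rceil,
\]
so that
\begin{equation}\label{balance}
L_n\cdot(\log n)/n\le c\cdot\eps_n^{2+\alpha}.
\end{equation}
The letter $c$ denotes positive constants which may change from one occurrence to the next. Constants, and the meaning of ``$n$ large'', may depend on $\T,C,A,\alpha$ and on a fixed number $N$ of layers. They do not depend on $n$, $d$, $l$ or the distribution, except in Theorem \ref{th5}, where the tree itself depends on $l$. Upper bounds need only be proved for large $n$, since $\Ex\le1$. To minimize an empirical risk means to choose measurably a function within $1/n$ of the infimum.

\subsection{Outline}
Section \ref{se2} introduces the classifiers and Section \ref{se3} states their rates. Section \ref{se4} treats gradient descent. All proofs are in Section \ref{se5}.

\section{Definition of the classifiers}\label{se2}

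Both encoders map $x=(x_1,\dots,x_l)$ to vectors $z_1,\dots,z_l\in\R^{d_{model}}$ and update these in $N$ layers. A layer consists of an attention sublayer with $h$ heads and a feedforward sublayer. Each head has its own matrices $W_Q,W_K\in\R^{d_k\times d_{model}}$ and $W_V\in\R^{(d_{model}/h)\times d_{model}}$, and forms $q_i=W_Qz_i$, $k_i=W_Kz_i$ and $v_i=W_Vz_i$. The feedforward sublayer has $d_{ff}$ neurons and replaces each $z_i$ by
\[
z_i+W_2\cdot\sigma(W_1z_i+b_1)+b_2.
\]
Different layers have different weights.

\subsection{The least squares classifier}\label{se2a}
This is the estimate of Gurevych, Kohler and \c{S}ahin (2021). Initially $z_j$ consists of $h\cdot I$ copies of $(x_j,1,e_j,0,1,0)\in\R^{d+l+4}$, where $e_j$ is the $j$-th unit vector of $\R^l$. At position $i$ a head returns $\langle q_i,k_j\rangle\cdot v_j$, where $j$ is the smallest index maximizing $\langle q_i,k_j\rangle$. The outputs of the heads are concatenated and added to $z_i$. The output of the encoder is an affine function of the final $(z_1,\dots,z_l)$.

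Let $\F_L$ be the set of these functions with at most $L$ nonzero weights, of arbitrary size. Let $m_n$ minimize $\frac1n\sum_{i=1}^n|Y_i-f(X_i)|^2$ over $\F_L$, and set $\eta_n^{LS}=1_{\{m_n\ge1/2\}}$.

\subsection{An adaptive classifier based on the standard encoder}\label{se2b}
Following Vaswani et al.\ (2017), we start from $z_j=W_Ex_j+PE_j$, where $W_E\in\R^{d_{model}\times d}$ and
\[
PE_j^{(2i+1)}=\sin\frac{j}{10000^{2i/d_{model}}},\qquad PE_j^{(2i+2)}=\cos\frac{j}{10000^{2i/d_{model}}}\qquad\Big(0\le i<\frac{d_{model}}2\Big).
\]
At position $i$ a head returns the average of the $v_j$ with weights proportional to $\exp(\langle q_i,k_j\rangle/\sqrt{d_k})$. The outputs of the heads are concatenated, multiplied by a square matrix $W_O$ and added to $z_i$. Each sublayer is followed by a layer normalization
\[
z\mapsto a\odot\frac{z-\mathrm{mean}(z)}{\sqrt{\mathrm{var}(z)+\eps_0}}+b .
\]
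Here mean and variance are taken over the components of $z$, $\odot$ is the componentwise product, the vectors $a,b$ are weights, and $\eps_0>0$ is a fixed number such as $10^{-5}$. The output of the encoder is an affine function of the final $z_1$.

Let $\Sc(N,L)$ be the set of these functions with $N$ layers, $h=N$, $d_k=2$, $d_{model}=2N$ and $d_{ff}=L$, subject to the following constraints. The matrix $W_E$ has at most $N$ nonzero entries. The entries of the matrices $W_Q$ in the first layer are bounded in absolute value by $(n\cdot l)^N$, and all other weights by $n^N$. Apart from $W_E$, no sparsity is imposed.

For $[-1,1]$-valued $f$ the hinge loss equals $1-Z\cdot f(X)$. For each $(N,L)\in\{1,\dots,n\}^2$ let $f_{N,L}$ minimize its average over the first $\lceil n/2\rceil$ observations in the class $T_1\Sc(N,L)$. Among these $n^2$ functions let $f_n$ minimize the average loss on the remaining observations, and set $\eta_n^{ad}=1_{\{f_n\ge0\}}$.

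\section{Main results}\label{se3}

\begin{theorem}\label{th1}
Let $\alpha=0$. There is $N_0=N_0(\T,C,A)$ with the following property. Fix $N\ge N_0$, and define $\eta_n^{LS}$ with
\[
L=L_n=\left\lceil n^{\gamma/(2+\gamma)}/\log n\right\rceil,\qquad h\cdot I\ge N_0,\qquad d_{ff}\ge L_n,
\]
where $d,l,h,I,d_k,d_{ff}\le n^N$. Then for every distribution in $\Q(\T,C,0)$
\[
\Ex(\eta_n^{LS})\le2\left(\EXP\int|T_1m_n-m|^2\,d\PROB_X\right)^{1/2}\le c\cdot n^{-1/(2+\gamma)}.
\]
\end{theorem}

\begin{theorem}\label{th2}
For all $\T,C,A,\alpha$ there is a constant $c$ such that for all $n\ge2$, all $d,l\in\N$ and every distribution in $\Q(\T,C,\alpha)$
\[
\Ex(\eta_n^{ad})\le c\cdot\left(n^{-\frac{1+\alpha}{2+\alpha+\gamma}}+\left(\frac{\log(d\cdot l)}{n}\right)^{\frac{1+\alpha}{2+\alpha}}\right).
\]
\end{theorem}

\begin{theorem}\label{th3}
Let $C\ge C_0(\T)$ be sufficiently large. There is $c>0$ such that for all $n\ge2$, all $d,l$ with $d\cdot l\ge\max_vK_v$ and every classifier $\eta_n$
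\[
\sup_{\Q(\T,C,\alpha)}\Ex(\eta_n)\ge c\cdot\min\{1,r_n\}.
\]
\end{theorem}

\begin{remark}
The proof of Theorem \ref{th1} applies with any larger number in place of $\gamma$. With $\max_{(p,K)\in\mathcal P}K/p$ it yields (\ref{old}) without the logarithmic factor. For large $n$ the values of $h$ and $I$ in Gurevych, Kohler and \c{S}ahin (2021) are admissible, together with $d_{ff}=2h+2$. Their sparsity index is reduced by a factor of order $(\log n)^3$.
\end{remark}

\begin{remark}
The bound (\ref{old}) is stated in that paper for all $p>0$, but the approximation theorem behind it assumes $p\ge1$. Our results cover all $p>0$. By Theorem \ref{th3}, the factors $a_v$, which also appear in Schmidt-Hieber (2020), cannot be omitted from a uniform bound.
\end{remark}

\begin{remark}
Theorem \ref{th2} gives a positive answer to the problem on the coding of the position in Remark 2 of that paper. It also shows that the dimension has no influence on the rate as long as $\log(d\cdot l)\le n^{\gamma/(2+\alpha+\gamma)}$. By Theorem \ref{th3} the order of this threshold is sharp.
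\end{remark}

\section{Learning by gradient descent}\label{se4}

The classifiers above are defined by global minimization. We now ask whether gradient descent can replace it.

\subsection{Exponential over-parametrization}
We adapt the scheme of Kohler and Krzy\.zak (2024) to the standard encoder and the hinge loss. Draw $f_1,\dots,f_H\in\Sc(N,L_n)$ independently of each other and of the data. For each of them, choose $N$ positions in $W_E$ uniformly, set the other entries of $W_E$ to zero, and choose all remaining weights independently and uniformly from their ranges. For $w$ in the probability simplex of $\R^H$ put
\[
f_w=\sum_{j=1}^Hw_j\cdot T_1f_j,\qquad R_n(w)=\frac1n\sum_{i=1}^n(1-Z_i\cdot f_w(X_i)).
\]
Start at any $w^{(0)}$ in the simplex, and let $w^{(t+1)}$ be the Euclidean projection of $w^{(t)}-\nabla R_n(w^{(t)})$ onto the simplex. Let $\eta_n^{GD}$ be the indicator of $\{f_{w^{(n)}}\ge0\}$.

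\begin{theorem}\label{th4}
Fix $N$ sufficiently large. There is $c$ such that $\log H\ge c\cdot(\eps_n^{-\gamma}+\log(d\cdot l))$ implies $\Ex(\eta_n^{GD})\le c\cdot r_n$ on $\Q(\T,C,\alpha)$.
\end{theorem}

As in Kohler and Krzy\.zak (2024), the inner weights are in effect found by guessing, and the procedure is not practical. The next result indicates that no efficient procedure can replace it.

\subsection{Algorithms of polynomial size}
Fix $p>0$, $l\ge2$ and $d=1$. We consider the additive model with unknown link function (cf.\ Horowitz and Mammen (2007)),
\[
m(x)=g(f_1(x_1)+\dots+f_l(x_l)),\qquad g,f_1,\dots,f_l\in\G(p,1,C).
\]
Let $\T_{p,l}$ be the corresponding tree, in which the sum is formed by $l-1$ vertices with $K_v=2$ and $p_v=2p+2$. Then $\gamma=1/(p\cdot\min\{p,1\})$ for every $l$.

A \emph{statistical query algorithm} (cf.\ Kearns (1998)) chooses bounded measurable functions $\varphi$ one after another, adaptively and possibly at random. For each of them it receives a number which differs from $\EXP\varphi(X,Y)$ by at most $\sqrt{\Var\varphi(X,Y)/n}$, the standard error of a sample mean. At the end it returns a classifier. An example is gradient descent on any network in which each partial derivative of the risk is known to this accuracy. It uses one query per weight and step.

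In the \emph{noisy $l$-XOR problem} one observes independent, uniformly distributed tuples $(i_1,\dots,i_l)$ of distinct elements of $\{1,\dots,M\}$, each with a label in $\{-1,1\}$. Either the labels are independent fair signs, or they equal $\omega_{i_1}\cdots\omega_{i_l}$ for a hidden $\omega\in\{-1,1\}^M$, each flipped independently with probability $1/4$. The task is to decide which is the case. For $l\ge3$ and $\kappa<l/2$ it is widely conjectured that no algorithm can do so from $M^\kappa$ observations in time polynomial in $M$ (cf.\ Alekhnovich (2003), Feldman, Perkins and Vempala (2018) and Bresler and Harbuzova (2026)).

\begin{theorem}\label{th5}
Let $C\ge C_0(p,l)$ be sufficiently large and put $\Q=\Q(\T_{p,l},C,0)$.

\noindent\textbf{a)} Let $\delta>0$ and let $n\ge n_0(p,l,\delta)$. For every statistical query algorithm with at most $\exp(n^{\delta/l})$ queries there are a distribution in $\Q$ and admissible answers such that its output $\eta_n$ satisfies
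\[
\Ex(\eta_n)\ge n^{-\frac{p^2}{2p^2+l}-\delta}.
\]
This holds even if the algorithm knows $\PROB_X$.

\noindent\textbf{b)} For $p\le1$ there is an algorithm with at most $n$ queries which achieves $\Ex(\eta_n)\le c\cdot n^{-p^2/(2p^2+l)}$ on $\Q$ for all admissible answers.

\noindent\textbf{c)} Suppose that a classifier can be computed from the sample and evaluated in time polynomial in $n$, and that $\sup_\Q\Ex(\eta_n)=O(n^{-\rho})$ for some $\rho>2p^2/l$. Then for some $\kappa<l/2$ the noisy $l$-XOR problem with $\lceil M^\kappa\rceil$ observations can be solved in polynomial time, with error probability tending to zero.
\end{theorem}

\begin{remark}
Since $\PROB_X$ may be known in a), pretraining on unlabeled data from $\PROB_X$ does not help. The errors of the answers in a) are adversarial, so a) does not cover gradient descent with exact empirical gradients. Part c) covers every method with polynomial running time, but it gives a lower bound only under the conjecture. We do not know whether the exponent in a) is sharp for $p>1$. The proof embeds XOR into a smooth composition and then uses a standard statistical query argument (cf.\ Feldman, Perkins and Vempala (2018)). Daniely and Vardi (2021) use related problems to prove hardness of learning other function classes.
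\end{remark}

\section{Proofs}\label{se5}

The proofs of the upper bounds use the approximation result in Theorem \ref{th6} and the covering bounds in Lemmas \ref{le5} and \ref{le6}. These are established in the last three subsections.

\subsection{Proof of Theorem \ref{th1}}
Truncation does not change the classifier, so the first inequality follows from Theorem 1.1 in Gy\"orfi et al.\ (2002) and Jensen's inequality. Put
\[
U_n(f)=\frac1n\sum_{i=1}^n\left(|Y_i-f(X_i)|^2-|Y_i-m(X_i)|^2\right).
\]
Theorem 11.4 in the same book gives, for $t>0$,
\begin{multline*}
\PROB\left\{\exists f\in T_1\F_{L_n}:\int|f-m|^2d\PROB_X-2U_n(f)\ge t+\frac1n\right\}\\
\le14\sup_{x_1^n}\mathcal N_1\left(\frac1{40n},T_1\F_{L_n},x_1^n\right)e^{-nt/2568}.
\end{multline*}
We insert Lemma \ref{le5} and integrate over $t$ to get
\[
\EXP\int|T_1m_n-m|^2d\PROB_X\le2\,\EXP U_n(T_1m_n)+c\cdot\frac{L_n\log n}{n}.
\]
Let $f^\circ$ be the function from Theorem \ref{th6}\,a). Then $U_n(T_1m_n)\le U_n(m_n)\le U_n(f^\circ)+1/n$ and $\EXP U_n(f^\circ)\le c\cdot\eps_n^2$. The assertion follows from (\ref{balance}). \hfill$\Box$

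\subsection{Proof of Theorem \ref{th2}}
Put $f^*=\sgn(2m-1)$. For $[-1,1]$-valued $f$ define
\[
V(f)=\EXP\{Z\cdot(f^*(X)-f(X))\}=\EXP\{|2m(X)-1|\cdot|f^*(X)-f(X)|\},
\]
and let $V_n(f)$ be the sample mean of $Z_i\cdot(f^*(X_i)-f(X_i))$. Minimizing the empirical hinge loss is the same as minimizing $V_n$. Since $|f-f^*|\ge1$ wherever $\sgn f\neq f^*$, the excess risk of $1_{\{f\ge0\}}$ is at most $V(f)$. The following lemma is of a standard type (cf.\ Lecu\'e (2007)).

\begin{lemma}\label{le1}
Assume (\ref{margin}). Let $\F$ be a set of $[-1,1]$-valued functions containing a $1/n$-cover of itself in $\|\cdot\|_\infty$ of size $H$, and let $f^\circ\in\F$. If an estimate $\hat f$ lies in the convex hull of $\F$ and satisfies $V_n(\hat f)\le V_n(f^\circ)+1/n$, then
\[
\EXP V(\hat f)\le2V(f^\circ)+c\cdot\left(\frac{\log(2H)}{n}\right)^{\frac{1+\alpha}{2+\alpha}}.
\]
\end{lemma}

\noindent\textbf{Proof.}
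As $V\le2$, we may assume $\log(2H)\le n$. For $t>0$ we have
\[
\EXP|f^*(X)-f(X)|^2\le2\,\EXP|f^*(X)-f(X)|\le2V(f)/t+4Ct^\alpha .
\]
Optimizing over $t$ bounds the left-hand side by $c\cdot V(f)^{\alpha/(1+\alpha)}$. Let $y>0$ and $s=(y+\log H)/n$. By Bernstein's and Young's inequalities, with probability at least $1-e^{-y}$ all $f$ in the cover satisfy
\[
V(f)-V_n(f)\le c\sqrt{s\cdot V(f)^{\alpha/(1+\alpha)}}+cs\le\frac{V(f)}2+c\cdot s^{\frac{1+\alpha}{2+\alpha}}+cs.
\]
The functional $V-2V_n$ is affine and $3$-Lipschitz in $\|\cdot\|_\infty$. On this event it is therefore at most $c\cdot s^{(1+\alpha)/(2+\alpha)}+cs+3/n$ on the whole convex hull of $\F$. Integrate over $y$ and use $\EXP V_n(\hat f)\le V(f^\circ)+1/n$. \hfill$\Box$

\medskip
Take $N=N_0$ from Theorem \ref{th6}. For large $n$ we have $N,L_n\le n$. By (\ref{margin}), the function $f^\circ\in\Sc(N,L_n)$ from Theorem \ref{th6}\,b) satisfies
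\begin{equation}\label{hingeapprox}
V(T_1f^\circ)\le2c\eps_n\cdot\PROB\{|2m(X)-1|\le c\eps_n\}\le c\cdot\eps_n^{1+\alpha}.
\end{equation}
Lemma \ref{le1} for the first half of the sample, Lemma \ref{le6} and (\ref{balance}) give $\EXP V(f_{N,L_n})\le c\cdot r_n$. We now condition on the first half and apply Lemma \ref{le1} to the $n^2$ candidates. This yields
\[
\Ex(\eta_n^{ad})\le\EXP V(f_n)\le2\,\EXP V(f_{N,L_n})+c\cdot\left(\frac{\log n}{n}\right)^{\frac{1+\alpha}{2+\alpha}}\le c\cdot r_n,
\]
where the last step uses $\gamma>0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}
Let $0<\eps\le1/2$. Consider $H\ge4$ distributions with a common $\PROB_X$ and a posteriori probabilities $m_1,\dots,m_H$ which have the following properties.
\begin{enumerate}
\item[(i)] There is a set of probability $\eps^\alpha$ on which $|2m_j-1|=\eps$ for all $j$. Outside this set $m_j=1$ almost surely.
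\item[(ii)] $\PROB_X\{m_j\ne m_k\}\ge\eps^\alpha/8$ for $j\ne k$.
\item[(iii)] $16n\eps^{2+\alpha}\le\log H$.
\end{enumerate}
By (i), condition (\ref{margin}) holds, and the Kullback--Leibler divergence between any two of the distributions is at most $\eps^{1+\alpha}\log\frac{1+\eps}{1-\eps}\le4\eps^{2+\alpha}$. By Fano's inequality and (iii), any estimate of $j$ has average error probability at least
\[
1-\frac{4n\eps^{2+\alpha}+\log2}{\log H}\ge\frac14.
\]
By (ii), the excess risks of a fixed classifier under two of the distributions add up to at least $\eps^{1+\alpha}/8$. Estimating $j$ by an index under which the realized $\eta_n$ has the least excess risk, we conclude that $\Ex(\eta_n)\ge\eps^{1+\alpha}/64$ for one of the distributions. We construct two such families.

For the first, let $v$ attain the maximum in the definition of $\gamma$ and write $(p,K,a)=(p_v,K_v,a_v)$. Let $\phi:\R^K\to[0,1]$ be infinitely differentiable with support in $(-1/2,1/2)^K$ and $\phi(0)=1$. For signs $\omega_i$ put
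\[
g_v(u)=\phi(u+(1,\dots,1))+M^{-p}\sum_{i\in\{1,\dots,M\}^K}\omega_i\cdot\phi(Mu-i).
\]
The supports of the summands are disjoint, so $g_v\in\G(p,K,c)$ uniformly in $M$ and $\omega$. Let the inner vertices below $v$ return their first argument, and choose the leaves so that the children of $v$ compute the first $K$ coordinates $u$ of $x$. Let each ancestor $w$ of $v$ apply $y\mapsto\sgn(y)|y|^{\min\{p_w,1\}}$ to the argument that comes from $v$. All other inner vertices return zero. The univariate functions just used are multiplied by a smooth cutoff function equal to one on $[-1,1]$. Finally, replace the function $g$ at the root by $(1+g)/2$. We obtain $m\in\HH(\T,C_0)$ with
\[
2m(x)-1=\sgn(g_v(u))\cdot|g_v(u)|^a\qquad(x\in[-1,1]^{d\cdot l}).
\]
Put $\eps=M^{-ap}$, so that $M^K=\eps^{-\gamma}$. Spread mass $\eps^\alpha$ evenly over the points $u=i/M$, put the remaining mass at $u=(-1,\dots,-1)$, and set the other coordinates of $X$ to zero. Then (i) holds. For $M^K\ge16$ the Varshamov--Gilbert bound (Lemma 2.9 in Tsybakov (2009)) provides $H\ge2^{M^K/8}$ sign vectors at mutual Hamming distance at least $M^K/8$, which gives (ii). For $M=\lceil c\cdot\eps_n^{-1/(ap)}\rceil$ with $c$ large we also have $\eps\le1/2$ and (iii). This proves the lower bound $c\cdot\eps_n^{1+\alpha}$, and thus the theorem if $d\cdot l<4$.

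For $H=d\cdot l\ge4$ we also use the functions $m_j(x)=(1+x^{(j)})/2$, where $x^{(j)}$ is the $j$-th coordinate. They arise when every inner vertex returns its first argument, with the same change at the root. With probability $\eps^\alpha$ let $X$ be uniform on $\{-\eps,\eps\}^{d\cdot l}$, and otherwise let $X=(1,\dots,1)$. Then (i)--(iii) hold for $\eps=\min\{1/2,(\log(d\cdot l)/(16n))^{1/(2+\alpha)}\}$. The larger of the two lower bounds is at least $c\cdot\min\{1,r_n\}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th4}}
Let $f^\circ$ be as in (\ref{hingeapprox}), now for the given $N$. With probability at least $(2Nd)^{-N}$, the positions drawn for $f_j$ contain the support of the matrix $W_E$ of $f^\circ$. Hence (\ref{lip}) below and the parameter counts in Lemma \ref{le6} imply
\[
\PROB\{\|f_j-f^\circ\|_\infty\le1/n\}\ge\exp\big(-c\cdot(L_n\log n+\log(d\cdot l))\big).
\]
If the constant in the assumption on $H$ is large enough, $H$ times this probability is at least $n$. So with probability at least $1-e^{-n}$ there is a $j$ with $V(T_1f_j)\le c\cdot\eps_n^{1+\alpha}$.

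Since $R_n$ is affine, the variational inequality of the projection gives, for all $w$ in the simplex,
\begin{align*}
R_n(w^{(t+1)})-R_n(w)&\le\langle w^{(t)}-w^{(t+1)},w^{(t+1)}-w\rangle\\
&\le\tfrac12\|w^{(t)}-w\|^2-\tfrac12\|w^{(t+1)}-w\|^2.
\end{align*}
The choice $w=w^{(t)}$ shows that $R_n(w^{(t)})$ is nonincreasing. Summing over $t$ then gives $R_n(w^{(n)})\le\min_wR_n(w)+1/n$. Conditionally on $f_1,\dots,f_H$, we apply Lemma \ref{le1} to the class $T_1\Sc(N,L_n)$ and the function $T_1f_j$. Lemma \ref{le6} and (\ref{balance}) complete the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{th5}}
Let $M\ge2$, $0<\eps\le M^{-p^2}/2$ and $\omega\in\{-1,1\}^{l\times M}$. With a univariate $\phi$ as in the proof of Theorem \ref{th3} set
\[
f_j(y)=M^{-p}\sum_{i=1}^M\frac{1-\omega_{j,i}}2\cdot\phi(My-i),\qquad g(y)=\frac{1+\eps\cos(\pi M^py)}2.
\]
These functions lie in $\G(p,1,C_0)$ uniformly in $M$. For $g$ this holds because its amplitude is at most $\pi^p$ times the $(-p)$-th power of its frequency. The partial sums stay in $[0,l]$, so the additions can be cut off smoothly. Thus $m=g(f_1+\dots+f_l)\in\HH(\T_{p,l},C_0)$, and
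\begin{equation}\label{xor}
2m(i/M)-1=\eps\cdot\chi_i(\omega),\qquad\chi_i(\omega)=\prod_{j=1}^l\omega_{j,i_j}\qquad(i\in\{1,\dots,M\}^l).
\end{equation}

\noindent\textbf{a)} Take $M=\lceil n^{(1+2\delta)/(2p^2+l)}\rceil$ and $\eps=M^{-p^2}/2$. Let $X$ be uniform on the points $i/M$, and choose $\omega$ uniformly at random. Write $\EXP_\omega$ for the expectation under (\ref{xor}), and $\EXP_0$ for the expectation when $Y$ is a fair coin independent of $X$. For a query $\varphi$ put $\psi(x)=(\varphi(x,1)-\varphi(x,0))/2$. Then
\[
D(\omega)=\EXP_\omega\varphi-\EXP_0\varphi=\eps M^{-l}\sum_i\psi(i/M)\cdot\chi_i(\omega).
\]
The $\chi_i$ are orthonormal, so $\|D\|_2^2=\eps^2M^{-l}\EXP\psi(X)^2$, where the norm is taken over $\omega$. Conditioning on $X$ shows that
\[
\frac{\Var_\omega\varphi}n\ge\frac{(1-\eps^2)\cdot\EXP\psi(X)^2}{n}\ge\frac{M^{2p^2+l}}{n}\|D\|_2^2\ge n^{2\delta}\|D\|_2^2 .
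\]
Hence $\EXP_0\varphi$ is an admissible answer unless $|D(\omega)|>n^\delta\|D\|_2$. A polynomial of degree $l$ in independent fair signs satisfies $\|D\|_r\le(r-1)^{l/2}\|D\|_2$ for $r\ge2$ (Theorem 9.21 in O'Donnell (2014)). By Markov's inequality with $r=(n^\delta/e)^{2/l}$, the exceptional event has probability at most $e^{-r}$.

We answer $\EXP_0\varphi$ whenever this is admissible, and $\EXP_\omega\varphi$ otherwise. Fix the internal randomness of the algorithm. The run in which all answers are $\EXP_0\varphi$ produces queries and a classifier $\eta^0$ which do not depend on $\omega$. For large $n$, the actual run differs from it with probability at most $\exp(n^{\delta/l}-r)\le1/4$. The excess risk of $\eta^0$ is at most $\eps$. Its mean over $\omega$ is $\eps/2$, because each $\chi_i$ is a fair sign. So the mean excess risk of the algorithm is at least $\eps/4$, and some $\omega$ attains this value. Since $2\delta p^2/(2p^2+l)<\delta$, the assertion follows.

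\noindent\textbf{b)} Partition $[-A,A]^l$ into $M^l$ equal cubes $B$, where $M=\lfloor n^{1/(2p^2+l)}\rfloor$. Query $Z\cdot1_B(X)$, and classify on $B$ by the sign of the answer. Every $m\in\HH(\T_{p,l},C)$ is H\"older continuous with exponent $p^2$. Hence the best classifier which is constant on the cubes has excess risk at most $cM^{-p^2}$. A wrong sign on $B$ adds $|\EXP Z1_B(X)|$, which in that case is at most the error $\sqrt{\PROB_X(B)/n}$ of the answer. These errors sum to at most $\sqrt{M^l/n}\le M^{-p^2}$.

\noindent\textbf{c)} Choose rational numbers $\kappa<l/2$ and $b$ with $p^2\le b<\kappa\rho$. Let $\eps$ be a power of two in $[M^{-b}/4,M^{-b}/2]$. In the first half of the observations, replace each tuple $i$ by $X=i/M$, and replace each label by a fresh fair sign with probability $1-2\eps$. Call the resulting label $Z$. If there is a hidden vector, this is a sample of size $n\ge c\cdot M^\kappa$ from a distribution in $\Q$, namely from (\ref{xor}) with all rows of $\omega$ equal to that vector. The classifier trained on it mispredicts $\chi_i$ for a fresh tuple with probability $\Ex(\eta_n)/\eps=O(M^{b-\kappa\rho})\to0$. So the fraction of labels in the second half which it reproduces tends to $3/4$ in probability. For purely random labels this fraction tends to $1/2$. Comparing it with $5/8$ decides the problem. \hfill$\Box$

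\subsection{Approximation by chains of shallow networks}

A \emph{chain} of length $J$ and width $S$ with inputs $y_1,\dots,y_k$ computes successively
\[
y_i=\sum_{s=1}^Sa_{i,s}\cdot\sigma\Big(b_{i,s}+\sum_{j<i}w_{i,s,j}\cdot y_j\Big)\qquad(i=k+1,\dots,k+J)
\]
and returns $y_{k+J}$. When chains are composed, their lengths add and the width is the largest of their widths. Affine maps, the absolute value and $T_\beta$ take one step of bounded width. The piecewise linear interpolant of $S$ points, extended by constants, takes one step of width $S+1$. In particular, a table of $S$ numbers bounded by $B$ can be read at the integer addresses $0,\dots,S-1$ in one step, with weights bounded by $\max\{4B,S\}$.

The first lemma is the sawtooth construction of Yarotsky (2017), in the wide form used by Lu et al.\ (2021).

\begin{lemma}\label{le2}
Fix $a\ge1$ and a polynomial $\Pi$ in $k$ variables. For $M\ge2$ there are chains of length at most $c$, width at most $c\sqrt M$ and weights bounded by $M^c$, where $c=c(a,\Pi)$, which compute $\dist(t,4\Z)$ exactly on $[-M^a,M^a]$, and $\Pi$ up to an error $M^{-a}$ on $[-M^a,M^a]^k$.
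\end{lemma}

\noindent\textbf{Proof.}
Let $R=\lceil\sqrt M\rceil$. For $t\in[0,1]$ put $d_0(t)=t$ and $d_{j+1}(t)=\dist(R\cdot d_j(t),\Z)$. Each iteration is a step of width at most $2R+2$, and $d_j(t)=\dist(R^jt,\Z)$ for $j\ge1$. The first claim follows from $\dist(t,4\Z)=4d_r(|t|/(4R^r))$ with $r=\lceil2a\rceil$.

Let $\psi(t)=t(1-t)$, and let $\lambda$ interpolate $\psi$ linearly at $0,1/R,\dots,1$. Then $\psi(t)-\lambda(t)=R^{-2}\psi(d_1(t))$, and therefore
\[
\Big|\psi(t)-\sum_{j<r}R^{-2j}\lambda(d_j(t))\Big|\le M^{-r}\qquad(t\in[0,1],\ r\in\N).
\]
After rescaling, this approximates squares on a range which is any fixed power of $M$, with an error which is any fixed power of $1/M$. The same holds for products, since $4uv=(u+v)^2-(u-v)^2$. The evaluation of $\Pi$ requires a fixed number of operations, each of which magnifies earlier errors by at most a fixed power of $M$. \hfill$\Box$

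\begin{lemma}\label{le3}
Let $g\in\G(p,K,C)$ and $\bar A\ge1$. For every integer $M\ge2$ there is a chain of length at most $c$, width at most $c\cdot M^K/\log M$ and weights bounded by $M^c$ which approximates $g$ on $[-\bar A,\bar A]^K$ with error at most $c\cdot M^{-p}$. Here $c=c(p,K,C,\bar A)$.
\end{lemma}

\noindent\textbf{Proof.}
After an affine change of variables, which alters $C$, we may work on $[0,1]^K$. We may also assume that $M$ is large. Put $G_i=\lfloor M^pg(i/M)\rfloor$ for $i\in\Z^K$. Let $\Delta$ be the forward difference in the direction of the first unit vector $e_1$. The $q$-th difference of $g(i/M)$ is $M^{-q}$ times an average of translates of $\partial_1^qg$. Taking one more difference and allowing for the rounding, we get
\begin{equation}\label{diff}
|\Delta^{q+1}G_i|\le B_0:=\lceil C\rceil+2^{q+1}.
\end{equation}

\emph{Step 1: storing $G_i$ for $i\in\{0,\dots,M+q\}^K$.} Put $b=\lfloor\log M/(2\log(2B_0+1))\rfloor$, so that $b\ge2$. Write $i_1=bw+r$ with $0\le r<b$, and put $i^\circ=i-re_1$. Define $\rho_{i^\circ}$ by
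\begin{equation}\label{newton}
G_{i^\circ+re_1}=\sum_{j=0}^q\binom rj\Delta^jG_{i^\circ}+\rho_{i^\circ}(r).
\end{equation}
By Newton's formula, $\rho_{i^\circ}$ vanishes at $0,\dots,q$. Its differences of order $q+1$ are the integers in (\ref{diff}). So at most $(2B_0+1)^b\le\sqrt M$ different vectors $(\rho_{i^\circ}(0),\dots,\rho_{i^\circ}(b-1))$ occur. Number them $0,1,\dots$, and let $\nu(i^\circ)$ be the number belonging to $i^\circ$. Concatenate them into one table $U$ with at most $b\sqrt M$ entries, so that $\rho_{i^\circ}(r)=U(b\cdot\nu(i^\circ)+r)$.

Let $W=\lfloor(M+q)/b\rfloor+1$. A chain obtains $w$ from $i_1$ by linear interpolation of $2W$ points. It then computes $r=i_1-bw$ and the address
\[
w+W\sum_{k=2}^K(M+q+1)^{k-2}\,i_k
\]
of $i^\circ$, which is an integer below $W(M+q+1)^{K-1}\le cM^K/\log M$. It reads $\Delta^0G_{i^\circ},\dots,\Delta^qG_{i^\circ}$ and $\nu(i^\circ)$ from $q+2$ tables, and finally $\rho_{i^\circ}(r)$ from $U$. All entries are bounded by $M^c$, and $b\sqrt M\le cM/\log M$. By (\ref{newton}), there is thus a function $\tilde G$ on $\R^K$ which equals $G_i$ at each $i\in\{0,\dots,M+q\}^K$, and which is a fixed polynomial in quantities computed by a chain of the required size.

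\emph{Step 2: interpolation.} Let $t=Mu\in[0,M]^K$. Let $\ell_j$ $(j\in\{0,\dots,q\}^K)$ be the tensor product Lagrange polynomials for the nodes $\{0,\dots,q\}^K$. For $i\in\{0,\dots,M\}^K$ put
\[
P_i(t)=M^{-p}\sum_jG_{i+j}\cdot\ell_j(t-i).
\]
Lagrange interpolation reproduces the Taylor polynomial of degree $q$ of $g$ at $i/M$. Hence $|P_i(t)-g(u)|\le cM^{-p}$ whenever $\|t-i\|_\infty\le1$. The functions $\prod_k\sigma(1-|t_k-i_k|)$ form a partition of unity on $[0,M]^K$. Therefore
\[
\tilde g(t)=\sum_iP_i(t)\prod_{k=1}^K\sigma(1-|t_k-i_k|)
\]
is within $cM^{-p}$ of $g(u)$.

We group the terms according to $i$ modulo $4$. For $e\in\{0,1,2,3\}^K$ put
\[
\Lambda_e(t)=\prod_{k=1}^K\sigma\big(1-\dist(t_k-e^{(k)},4\Z)\big),\qquad
\tau_e(t)=\big(\dist(t_k-e^{(k)}+1,4\Z)-1\big)_{k=1,\dots,K}.
\]
If $\Lambda_e(t)\ne0$, there is exactly one $i\equiv e$ with $\|t-i\|_\infty<1$. It lies in $\{0,\dots,M\}^K$, its weight in the partition of unity is $\Lambda_e(t)$, and $\tau_e(t)=t-i$. If $\Lambda_e(t)=0$, all $i\equiv e$ have weight zero. Consequently
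\[
M^p\tilde g(t)=\sum_e\Lambda_e(t)\sum_j\tilde G(t-\tau_e(t)+j)\cdot\ell_j(\tau_e(t)).
\]
By Step 1 and the first part of Lemma \ref{le2}, the right-hand side is a fixed polynomial in boundedly many quantities which a chain of the required size computes exactly. The bounds on length, width and weights imply that these quantities are at most $M^c$ in absolute value. The second part of Lemma \ref{le2} completes the proof. \hfill$\Box$

\medskip
Let $k$ be the number of leaves of $\T$. We write $m\in\HH(\T,C)$ as $m(x)=\Gamma(u(x))$, where $u(x)\in\R^k$ lists the coordinates at the leaves. Each $g_v$ is H\"older continuous with exponent $\min\{p_v,1\}$. So $\Gamma$ is H\"older continuous, with a positive exponent and a constant that depend only on $\T$ and $C$.

\begin{lemma}\label{le4}
For $0<\eps\le1/2$ there is a chain $F$ of length at most $c$, width at most $c\cdot\eps^{-\gamma}/\log(1/\eps)$ and weights bounded by $\eps^{-c}$ such that $|F-\Gamma|\le c\cdot\eps$ on $[-A-1,A+1]^k$.
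\end{lemma}

\noindent\textbf{Proof.}
Apply Lemma \ref{le3} to each $g_v$ with $M_v=\lceil\eps^{-1/(a_vp_v)}\rceil$ and $\bar A=\max\{A+1,C\}$. Truncate each result by $T_C$, and compose the chains along $\T$. The bounds on the size follow from the definition of $\gamma$. The error $\delta_v$ at $v$ is zero for a leaf. Otherwise
\[
\delta_v\le c\cdot\eps^{1/a_v}+c\sum_{w\text{ child of }v}\delta_w^{\min\{p_v,1\}}.
\]
Since $a_w=a_v\cdot\min\{p_v,1\}$, induction gives $\delta_v\le c\cdot\eps^{1/a_v}$. At the root $a_v=1$. \hfill$\Box$

\subsection{Approximation by Transformer encoders}

\begin{theorem}\label{th6}
There is $N_0=N_0(\T,C,A,\alpha)$ such that the following holds for every fixed $N\ge N_0$, all large $n$, all $d,l$ and all $m\in\HH(\T,C)$.

\noindent\textbf{a)} If $h\cdot I\ge N_0$ and $d_{ff}\ge L_n$, there is $f^\circ\in\F_{L_n}$ with $\|f^\circ-m\|_\infty\le c\cdot\eps_n$.

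\noindent\textbf{b)} There is $f^\circ\in\Sc(N,L_n)$ such that $T_1f^\circ(x)=\sgn(2m(x)-1)$ for all $x\in[-A,A]^{d\cdot l}$ with $|2m(x)-1|>c\cdot\eps_n$.
\end{theorem}

\noindent\textbf{Proof.}
Apply Lemma \ref{le4} with $\eps=c_0\cdot\eps_n$. For large $n$ we obtain a chain $F$ with error at most $c\cdot\eps_n$, weights bounded by $n^c$ and width $S\le c\cdot c_0^{-\gamma}L_n$. Its length $J$ and the constant $c$ in the bound on $S$ are bounded independently of $c_0$. So $S/L_n$ is as small as we need if $c_0$ is large. Write $u_i(x)=x_{j_i}^{(s_i)}$ for $i=1,\dots,k$.

\noindent\textbf{a)} The initial coding has $2hI$ components which vanish at all positions. We use $k+J$ of them as registers. In layer $i\le k$ we use only the head whose output block contains register $i$. The first component of its query reads the constant $1$, and the first component of its key reads the indicator of position $j_i$. Its value places component $s_i$ of the token in the register. The maximal scalar product is $1$ and is attained only at $j_i$. So three nonzero weights write $u_i(x)$ into register $i$.

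The feedforward sublayers of the next $J$ layers carry out the steps of $F$, each writing into a new register. The output reads the last register at position $1$. All other weights are zero. This computes $F(u(x))$ with at most $3k+J(k+J+1)S+1\le L_n$ nonzero weights.

\noindent\textbf{b)} Append one step to $F$ so as to compute $\tilde F=n\cdot(2F-1)$, and let $J$ now denote the length of $\tilde F$. By the H\"older continuity of $\Gamma$, there is a constant $\beta\ge1$ such that $\|\tilde u-u\|_\infty\le n^{-\beta}$ implies $|\Gamma(\tilde u)-\Gamma(u)|\le\eps_n$. We construct $f^\circ\in\Sc(N,L_n)$ of the form
\begin{equation}\label{form}
f^\circ(x)=t(x)\cdot\tilde F(\tilde u(x))\quad\mbox{with}\quad t(x)\ge1,\quad\|\tilde u(x)-u(x)\|_\infty\le n^{-\beta}.
\end{equation}
This suffices. Indeed, $|F(\tilde u(x))-m(x)|\le c\cdot\eps_n$. So if $|2m(x)-1|>(2c+1)\eps_n$, then $f^\circ(x)$ has the sign of $2m(x)-1$, and $|f^\circ(x)|\ge n\eps_n\ge1$.

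\emph{Step 1: selecting a position.} Mahler (1953) proved that $|\pi-r/s|>s^{-42}$ for all integers $r,s\ge2$. Let $r\in\{1,\dots,l\}$, and let $s\pi$ be the even multiple of $\pi$ nearest to $r$. Either $s=0$, or $r\ge4$ and $2\le s\le2l$. In both cases $|r-s\pi|\ge(2l)^{-41}$. Since $1-\cos y\ge y^2/5$ for $|y|\le\pi$, we get
\[
1-\cos r\ge(2l)^{-82}/5.
\]
Let the first two rows of $W_E$ vanish, so that $z_j$ begins with $(\sin j,\cos j)$, and use this pair as the key. Put $\lambda=5n(2l)^{83}$. Given a target position $j^*$, let the first column of $W_Q$ be $\sqrt2\lambda\cdot(\sin j^*,\cos j^*)^T/\sin1$, and let its other columns vanish. These entries are bounded by $(n\cdot l)^{88}$. At position $1$ the head assigns to position $j$ a weight proportional to $\exp(\lambda\cos(j-j^*))$. The positions $j\ne j^*$ therefore have total weight at most $l\cdot e^{-2nl}\le e^{-n}$.

\emph{Step 2: collecting the inputs.} Put $R=n^{\beta+1}$. Let $W_E$ have the entry $R$ at $(2+i,s_i)$ for $i=1,\dots,k$, and zeros elsewhere. Among the components with index above $k+2$ choose registers $0,\dots,k+J$ and one further reference component. For a vector $z$ let $\zeta_i$ be its register $i$ minus its reference component.

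In the first layer, head $i\le k$ has target $j_i$ and reads component $2+i$. One more head has target $1$ and reads $R/\sin1$ times component $1$. The matrix $W_O$ adds the results to the registers $1,\dots,k$ and $0$, respectively. The entries of $PE_j$ are bounded by one, and $RAe^{-n}\to0$. So for large $n$ we have, at position $1$ and before the first normalization,
\[
|\zeta_0-R|\le4,\qquad|\zeta_i-R\cdot u_i(x)|\le4\quad(i=1,\dots,k).
\]
Hence $\tilde u_i=\zeta_i/\zeta_0$ has the accuracy required in (\ref{form}). In all later layers we set $W_O=0$, so that only position $1$ matters.

\emph{Step 3: running the chain.} We use that normalization acts as a rescaling, a familiar device (cf.\ Chiang, Cholak and Pillay (2023)). Choose $a=(1,\dots,1)$ and $b=0$ in every normalization. It then multiplies all $\zeta_i$ by the same positive number $(\mathrm{var}(z)+\eps_0)^{-1/2}$. Let $y_1,\dots,y_{k+J}$ be the values of the chain $\tilde F$ at $\tilde u$, and suppose that
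\[
(\zeta_0,\dots,\zeta_{i-1})=\zeta_0\cdot(1,y_1,\dots,y_{i-1})\quad\mbox{with }\zeta_0>0.
\]
By Step 2 this holds for $i=k+1$. Since $\sigma$ is positively homogeneous,
\[
\sum_{s=1}^Sa_{i,s}\cdot\sigma\Big(b_{i,s}\zeta_0+\sum_{1\le j<i}w_{i,s,j}\zeta_j\Big)-\sigma(\zeta_i)+\sigma(-\zeta_i)=\zeta_0\cdot y_i-\zeta_i.
\]
A feedforward sublayer with $S+2\le L_n$ neurons adds this number to register $i$, which extends the relation to $i+1$. We use the first $J$ feedforward sublayers in this way and set the weights of the others to zero. At the end $\zeta_{k+J}=\zeta_0\cdot\tilde F(\tilde u)$.

It remains to bound $\zeta_0$ from below. Before the first normalization $\zeta_0\ge1$. A normalized vector has variance at most one and entries bounded by $\sqrt{2N}$. After each of the $J+1$ nonzero sublayers, the variance is thus at most $n^{c_1}$ for large $n$, where $c_1$ does not depend on $N$. After each of the other sublayers it is at most one. So finally $\zeta_0\ge n^{-c_2}$ for large $n$, where $c_2$ does not depend on $N$. The output $n^{c_2}\zeta_{k+J}$ has the form (\ref{form}). All constraints of $\Sc(N,L_n)$ on dimensions and weights hold if $N_0$ is large enough. \hfill$\Box$

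\subsection{Bounds on the covering numbers}

A covering bound derived from the VC dimension would contain two logarithms, and we can afford only one. We therefore apply the partition argument of Bartlett et al.\ (2019), which Gurevych, Kohler and \c{S}ahin (2021) adapted to attention layers, directly to the covering number.

\begin{lemma}\label{le5}
Fix $N$ and let $d,l,h,I,d_k,d_{ff}\le n^N$. Then for all $L\in\N$ and all $x_1^n$
\[
\log\mathcal N_1(1/(40n),T_1\F_L,x_1^n)\le c\cdot L\cdot\log n.
\]
\end{lemma}

\noindent\textbf{Proof.}
A family of $P$ polynomials of degree at most $D$ in $L$ variables produces at most $(8eDP)^L$ sign vectors in $\{-1,0,1\}^P$. For $P\ge L$ this follows from Corollary 2.1 in Goldberg and Jerrum (1995), and for $P<L$ from the trivial bound $3^P$.

The encoder has at most $n^c$ weights, so there are at most $n^{cL}$ choices for the positions of the nonzero ones. Fix one choice. We partition the space of the free weights successively. After $r$ layers, on each set of the partition, all components of all $z_j$ at the $n$ inputs will be polynomials of degree at most $8^r$ in the weights. This is trivial for $r=0$.

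Assume it for $r$, and put $D=8^r$. Split each set according to the signs of the at most $nhl^3$ polynomials $\langle q_i,k_j\rangle-\langle q_i,k_{j'}\rangle$. This fixes all maximizing indices, so the output of the attention sublayer has degree at most $3D+3$. Split again according to the signs of the $n\cdot l\cdot d_{ff}$ arguments of $\sigma$. The output of the layer then has degree at most $3D+5\le8D$.

After the last layer, split according to the signs of $f(x_i)-j/(40n)$ for $i\le n$ and integers $|j|\le40n$. Each of the $2N+1$ splittings multiplies the number of sets by at most $n^{cL}$. The truncations of two functions from the same final set differ by less than $1/(40n)$ at all $n$ inputs. \hfill$\Box$

\begin{lemma}\label{le6}
Fix $N$, let $L\le n$, and fix $N$ positions outside of which $W_E$ vanishes. Let $\theta'$ consist of these entries and the weights of the first attention sublayer. Let $\theta''$ consist of all other weights, including those of all normalizations. Then $\theta'$ has at most $c$ components, $\theta''$ has at most $cL$ components, and for admissible weights $\theta,\vartheta$
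\begin{equation}\label{lip}
\|f_\theta-f_\vartheta\|_\infty\le(n\cdot l)^c\|\theta'-\vartheta'\|_\infty+n^c\|\theta''-\vartheta''\|_\infty.
\end{equation}
Moreover, $T_1\Sc(N,L)$ contains a $1/n$-cover of itself in $\|\cdot\|_\infty$ whose size $H$ satisfies
\[
\log H\le c\cdot(L\log n+\log(d\cdot l)).
\]
\end{lemma}

\noindent\textbf{Proof.}
The counts follow from the definition of $\Sc(N,L)$. The map $z\mapsto(z-\mathrm{mean}(z))/\sqrt{\mathrm{var}(z)+\eps_0}$ is bounded by $\sqrt{2N}$ and is Lipschitz with a constant depending only on $N$ and $\eps_0$. The map from the $l$ scores of a head to its $l$ averaging weights is $2$-Lipschitz from $\|\cdot\|_\infty$ to $\|\cdot\|_1$, whatever $l$ is. All other operations are $\sigma$ and sums of at most $cn$ products.

Hence, if the inputs and weights of the embedding or of a sublayer are bounded by $B\ge n$, its output is bounded by $B^c$ and is $B^c$-Lipschitz in inputs and weights, in the maximum norm. Up to the first normalization we may take $B=(n\cdot l)^c$. From there on we may take $B=n^c$, because normalized vectors are bounded. Composing these bounds gives (\ref{lip}).

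There are at most $(2Nd)^N$ choices of the positions in $W_E$. For each choice, by (\ref{lip}), it suffices to use a grid of $(n\cdot l)^c$ values for each component of $\theta'$ and of $n^c$ values for each component of $\theta''$. \hfill$\Box$

\end{document}
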